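\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathscr{C}^{\lambda}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uu}{\mathsf{u}}

\begin{document}
\title{A Cameron--Martin theorem for fractional Brownian motion on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Driver's theorem states that the law of Brownian motion on a compact Riemannian manifold is quasi-invariant under the flows obtained by parallel translation of Cameron--Martin paths. We determine when this holds for fractional Brownian motion, throughout the range $H>\frac14$ in which the process is defined. For $H>\frac12$ the law is quasi-invariant, there is an explicit integration by parts formula, and the gradient on path space is closable. For $\frac14<H<\frac12$ quasi-invariance fails in every direction that meets curvature, and the gradient is closable only if the manifold is flat. Both results come from analysing adapted rotations of fractional noise. Above $\frac12$ a rotation can be absorbed into a drift. Below $\frac12$ it can be read off a single trajectory from third-order sums, which we estimate by the integration by parts method of Cass and Lim. We also show that two metric connections always give equivalent laws when $H>\frac12$, and do so only if they coincide when $H<\frac12$.
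\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, and let $u_0$ be an orthonormal frame at a point $o\in M$. A path $B$ in $\R^d$ is rolled onto $M$ by solving
\begin{equation}\label{dev}
\dd U_t=\sum_{i=1}^d L_i(U_t)\circ\dd B^i_t,\qquad U_0=u_0,\qquad X_t=\pi(U_t),
\end{equation}
where the $L_i$ are the horizontal vector fields on the frame bundle. If $B$ is a Brownian motion, then $X$ is Brownian motion on $M$. Rough path theory gives a meaning to \eqref{dev} when $B$ is a fractional Brownian motion with Hurst parameter $H>\frac14$ \cite{CQ,FV}. We then call $X$ fractional Brownian motion on $M$, and denote its law by $\mu$.

Translation by a Cameron--Martin path $h$ is replaced on $M$ by the flow
\begin{equation}\label{flow}
\partial_sX^s_t=U^s_th_t,\qquad X^0=X,
\end{equation}
where $U^s$ is the horizontal lift of $X^s$. For $H=\frac12$, Driver \cite{Dr} proved that this flow leaves $\mu$ quasi-invariant; see also \cite{Hs95,ES,No}. Its infinitesimal form, which has its origin in the work of Bismut \cite{Bi}, is
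\begin{equation}\label{driver}
\E[\DD_hF]=\E\Big[F(X)\int_0^1\big\langle\dot h_t+\tfrac12\mathrm{Ric}_{U_t}h_t,\dd B_t\big\rangle\Big],
\end{equation}
where $\DD_hF$ is the derivative of $F$ along \eqref{flow}. This formula makes the gradient $\DD$ closable, and so underlies the Sobolev spaces and the Ornstein--Uhlenbeck process on path space \cite{DR}.

The flow \eqref{flow} does not act on $B$ by a translation. It acts by a translation together with an adapted rotation $B\mapsto\int O\,\dd B$. Brownian motion is invariant under such rotations by L\'evy's characterization, and fractional Brownian motion is not. The flow has been studied on spaces of rough paths \cite{LQ,Ba}, but to our knowledge it has remained open whether it preserves the null sets of $\mu$ when $H\ne\frac12$. The closest results we know are the integration by parts formula of Baudoin and Coutin on Lie groups \cite{BC} and the Girsanov theorems of \cite{DU,JM}. These concern perturbations of the noise in Cameron--Martin directions, and do not cover random rotations.

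The purpose of this paper is to settle the question for all $H>\frac14$. The answer is positive for $H>\frac12$, and negative for $H<\frac12$ except in flat directions. Our starting point is the work of Cass and Lim \cite{CL} on the Stratonovich--Skorohod formula. They prove that third-order sums, weighted by the solution of a rough differential equation (RDE), are negligible. Their method is to integrate by parts and to measure the resulting directional derivatives in a variation norm, which is far smaller than the Cameron--Martin norm on short increments. We use this to remove the Gaussian background from a cubic statistic of the path, after which the effect of a rotation becomes visible. There are three steps, and they also give the plan of the paper.
\begin{enumerate}[(i)]
\item The flow has to be constructed for all $s$, including the range $H\le\frac13$ where three levels of iterated integrals are needed. In Section \ref{sec:flow} we regard the whole family $(X^s)_s$ as the solution of one RDE in a Banach space. The two-parameter point of view is that of Norris \cite{No}.
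\item For $H>\frac12$ we must compare $\int O\,\dd B$ with $B$. In Section \ref{sec:smooth} we commute $O$ with the Volterra operator that turns $B$ into a martingale. As in the correction term of \cite{CL}, a singular kernel is tamed by an integrand that vanishes on the diagonal. The commutator is a bounded drift, and Girsanov's theorem applies.
\item For $H<\frac12$ we need a functional of the path that detects the rotation. On a grid of mesh $1/n$, a rotation gives three normalized increments a joint third cumulant of order $n^{-H}$. A sum of $n$ cubic terms thus carries a signal of order $n^{1-H}$. The method of \cite{CL} shows that the background is of order $n^{1/2}$. This is carried out in Section \ref{sec:rough}. Weighted Hermite variations were studied earlier in \cite{NNT}, and our passage to controlled weights follows the discrete sewing method of Liu and Tindel \cite{LT}.
\end{enumerate}

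The main theorem is in Section \ref{sec:main}, together with two applications. The first is that on a sphere, or on any manifold with nondegenerate Ricci tensor, every nontrivial shift produces a singular law when $H<\frac12$. The second is that in this range a single trajectory reveals the connection used to generate it, whereas for $H>\frac12$ all connections compatible with the metric give equivalent laws.

\section{Preliminaries}

\subsection{Fractional Brownian motion and rough paths}

Throughout, $B$ is a $d$-dimensional fractional Brownian motion on $[0,1]$ with $H\in(\frac14,1)\setminus\{\frac12\}$. Its components are independent, with covariance
\[
R(t,t')=\tfrac12\big(t^{2H}+t'^{2H}-|t-t'|^{2H}\big).
\]
We write $x_{t,t'}=x_{t'}-x_t$, and we fix $\lambda<H$ such that
\begin{equation}\label{lambda}
\lambda>\max\big(\tfrac14,\tfrac{2H}3\big)\ \text{ if }H<\tfrac12,\qquad
\lambda>\max\big(2H-1,\tfrac H2+\tfrac14\big)\ \text{ if }H>\tfrac12 .
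\end{equation}
The $\lambda$-H\"older seminorm is $\|\cdot\|_\lambda$. The closure in this norm of the smooth paths starting at $0$ is the separable Banach space $\CC$.

The Cameron--Martin space $\HH$ is generated by the paths $R(t,\cdot)e_i$, with $\langle h,R(t,\cdot)e_i\rangle_\HH=h^i_t$. Its elements are $H$-H\"older continuous. For $H<\frac12$ the Lipschitz paths starting at $0$ form a dense subspace of $\HH$ \cite{DU}.

For $H<\frac12$, let $\mathbf B$ be the canonical geometric $\lambda$-H\"older rough path above $B$, with second level $\BB^{ij}_{t,t'}=\int_t^{t'}B^i_{t,r}\circ\dd B^j_r$. We use the following facts from \cite[Chapter 15]{FV}. The homogeneous H\"older norm $\|\mathbf B\|$ has all moments. The lift commutes almost surely with translation by a given Lipschitz path. The support of $\mathbf B$ contains the lifts of all Lipschitz paths starting at $0$.

We need RDEs with values in a Banach space \cite{LCL,BGLY}.

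\begin{theorem}\label{thm:rde}
Let $V_1,\dots,V_N$ be smooth vector fields on a Banach space, bounded with all their derivatives, and let $\mathbf x$ be a geometric $\lambda$-H\"older rough path over $\R^N$. The equation $\dd Y=\sum_iV_i(Y)\,\dd\mathbf x^i$, with given $Y_0$, has a unique solution, and it depends continuously on $\mathbf x$. If $\lambda<\frac12$ and $\phi$ is smooth and bounded with all its derivatives, then
\begin{equation}\label{taylor}
\Big|\phi(Y_{t'})-\phi(Y_t)-\sum_iV_i\phi(Y_t)x^i_{t,t'}-\sum_{i,j}V_iV_j\phi(Y_t)\mathbf x^{ij}_{t,t'}\Big|\le C\|\mathbf x\|^3|t'-t|^{3\lambda},
\end{equation}
where $C$ depends on $\phi$ only through bounds on $\phi$ and finitely many of its derivatives.
\end{theorem}

For $\lambda>\frac12$ these are Young equations. In finite dimensions the solution map is then continuously differentiable on $\CC$, and its derivative at $x$ is bounded by $C\exp(C\|x\|_\lambda^{1/\lambda})$; see \cite{NS,FV}.

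\subsection{Malliavin calculus}

For $g\in\HH$, let $B(g)$ be the Wiener integral and $D_g$ the directional derivative. Wick products satisfy the duality formula \cite{Nu}
\begin{equation}\label{duality}
\E\big[G\,{:}B(g_1)\cdots B(g_j){:}\big]=\E\big[D_{g_1}\cdots D_{g_j}G\big].
\end{equation}
The next estimate is \cite[Proposition 5.8]{CL}, combined with the integrability result of \cite{CLL} as in the proof of \cite[Corollary 5.12]{CL}. It is stated there with a $q$-variation norm, which is dominated by the $1$-variation norm. Malliavin smoothness is due to \cite{In}.

\begin{theorem}\label{thm:CL}
Let $H<\frac12$, and let $Y$ solve a finite-dimensional RDE driven by $\mathbf B$, with vector fields as in Theorem \ref{thm:rde}. Then $Y_t\in\mathbb D^\infty$, and for $j\ge1$, $p<\infty$ and $g_1,\dots,g_j\in\HH$,
\[
\sup_t\|D_{g_1}\cdots D_{g_j}Y_t\|_{L^p}\le C_{j,p}\prod_{i=1}^j\|g_i\|_{1\text{-var}}.
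\]
\end{theorem}

Let $n$ be a power of $2$, and put $t_k=k/n$ and $g^i_k=n^H\big(R(t_{k+1},\cdot)-R(t_k,\cdot)\big)e_i$. These are unit vectors of $\HH$, and $\langle g^i_k,g^j_l\rangle_\HH=\delta_{ij}\rho(k-l)$, where $\rho$ is the correlation function of fractional Gaussian noise. For $H<\frac12$,
\begin{equation}\label{small}
\sum_{k\in\mathbb Z}|\rho(k)|<\infty,\qquad \|g^i_k\|_{1\text{-var}}\le Cn^{-H}.
\end{equation}
To see the second bound, let $\mathsf p(x)=\mathrm{sgn}(x)|x|^{2H-1}$. Then
\begin{equation}\label{dR}
\partial_u\big(R(t',u)-R(t,u)\big)=H\big(\mathsf p(t'-u)-\mathsf p(t-u)\big),
\end{equation}
and by scaling the right side has norm $C|t'-t|^{2H}$ in $L^1(\R)$.

\subsection{The frame bundle and path space}

We follow \cite{Hs02}. A frame $u\in O(M)$ is an isometry $\R^d\to T_{\pi u}M$. For $v\in\R^d$, $L_v=\sum_iv^iL_i$ is the horizontal field of the Levi-Civita connection. For $J\in\mathfrak{so}(d)$, $J^*$ is the vertical field generating $u\mapsto ue^{\varepsilon J}$. The curvature read in the frame $u$ is $\Omega_u(v,w)\in\mathfrak{so}(d)$, with the sign convention
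\begin{equation}\label{bracket}
[L_v,L_w]=-\Omega_u(v,w)^*.
\end{equation}
Let $\mathcal O$ be the set of frames that can be reached from $u_0$ by horizontal curves. The space of \emph{flat directions} is
\[
E_0=\{v\in\R^d:\ \Omega_u(\cdot,v)=0\ \text{ for all }u\in\mathcal O\}.
\]
We have $E_0=\R^d$ if and only if $M$ is flat.

A cylinder function has the form $F(\gamma)=\phi(\gamma_{r_1},\dots,\gamma_{r_N})$ with $\phi\in C^\infty(M^N)$. Its gradient is the $\HH$-valued random variable $\DD F$ determined by
\[
\langle\DD F,h\rangle_\HH=\DD_hF:=\sum_{i=1}^N\big\langle\nabla_i\phi(X_{r_1},\dots,X_{r_N}),U_{r_i}h_{r_i}\big\rangle,\qquad h\in\HH .
\]
We regard $\DD$ and $\DD_h$ as operators from $L^2(\mu)$ to $L^2(\PP;\HH)$ and $L^2(\PP)$ respectively. Thus $\DD$ is closable exactly when the form $F\mapsto\E\|\DD F\|_\HH^2$ is closable on $L^2(\mu)$.

Fix a smooth map $\ell(x,y)\in T_xM$ which equals $\exp_x^{-1}y$ near the diagonal, and set
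\[
f(u,u')=u^{-1}\ell(\pi u,\pi u').
\]
Unless indicated otherwise, vector fields act on the second variable of $f$. Let $\widehat L_v$ denote $L_v$ acting on both variables at once.

\begin{lemma}\label{lem:f}
On the diagonal $u'=u$ we have
\begin{gather}
f=0,\qquad L_vf=v,\qquad L_vL_wf=0,\qquad J^*L_wf=Jw,\label{f1}\\
\widehat L_vf=0,\qquad L_j\widehat L_vf=0,\qquad L_iL_j\widehat L_vf=-\Omega_u(e_i,v)e_j.\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
The function $f(u,\cdot)$ gives normal coordinates at $\pi u$, and their Hessian vanishes at the origin. This proves the first three identities. Since $f$ depends on $u'$ only through $\pi u'$, we have $L_wf(u,u'e^{\varepsilon J})=L_{e^{\varepsilon J}w}f(u,u')$, which proves the fourth.

The field $\widehat L_v$ is tangent to the diagonal. It therefore annihilates $f$, $L_jf$ and $L_iL_jf$ there. By \eqref{bracket}, $[L_j,\widehat L_v]$ is vertical in the second variable, so $L_j\widehat L_vf=\widehat L_vL_jf$ everywhere. Applying $L_i$ and commuting once more gives
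\[
L_iL_j\widehat L_vf=\widehat L_vL_iL_jf-\Omega_{u'}(e_i,v)^*L_jf,
\]
and \eqref{f2} follows from \eqref{f1}.
\end{proof}

\section{Construction of the flow}\label{sec:flow}

\begin{condition}\label{cond:h}
The path $h$ belongs to $\HH$. If $H<\frac12$, it is also Lipschitz.
\end{condition}

Under this condition $(B,h)$ has a canonical geometric lift. Consider the following system in the variable $t$, indexed by $s\in\R$:
\begin{equation}\label{system}
\begin{aligned}
\dd b^s&=O^s(\dd B+A^s\dd h),\qquad A^s=\int_0^s(O^r)^T\dd r,\\
\dd U^s&=\sum_iL_i(U^s)\circ\dd b^{s,i},\\
\dd O^s&=-O^s\int_0^s(O^r)^T\,\Omega_{U^r}(\circ\,\dd b^r,h)\,O^r\,\dd r,
\end{aligned}
\end{equation}
with $b_0^s=0$, $U_0^s=u_0$ and $O^s_0=I$.

\begin{proposition}\label{prop:flow}
Under Condition \ref{cond:h}, the system \eqref{system} has a unique solution with $U^s_t\in O(M)$ and $O^s_t\in O(d)$. It is adapted and continuous in $(s,t)$, and $X^s=\pi U^s$ satisfies \eqref{flow}. If $H>\frac12$, the maps $T_s:B\mapsto b^s$ form a group of homeomorphisms of $\CC$.
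\end{proposition}

\begin{proof}
Embed $O(M)$ in a Euclidean space and restrict $s$ to $[-S,S]$. Substitute the first line of \eqref{system} into the others, and add $h_t$ to the state. We obtain an autonomous equation, driven by $(B,h)$, on a space of continuous functions of $s$. Extend the coefficients to smooth compactly supported functions. The vector fields are then built from composition with such functions, products and integration in $s$. They are therefore bounded with all their derivatives, and Theorem \ref{thm:rde} applies. For $C^1$ drivers the solution stays in $O(M)\times O(d)$, since $\Omega$ is skew-symmetric. By continuity this holds in general. Solutions for different $S$ agree by uniqueness.

Suppose that the drivers are $C^1$. The last line of \eqref{system} shows that $O^s$ is $C^1$ in $s$, and hence so are $\dot b^s$ and $U^s$. Put $q^s=-(\partial_sO^s)(O^s)^T$. Then $\partial_s\big((O^s)^T\dot O^s\big)=-(O^s)^T\dot q^sO^s$, and \eqref{system} gives
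\begin{equation}\label{structure}
\dot q^s=\Omega_{U^s}(\dot b^s,h),\qquad \partial_s\dot b^s=\dot h-q^s\dot b^s,\qquad q_0^s=0 .
\end{equation}
On the other hand, write $\partial_sU^s=L_{\tilde h}(U^s)+\tilde q^*(U^s)$. The structure equations of the Levi-Civita connection say that \eqref{structure} holds with $(\tilde h,\tilde q)$ in place of $(h,q^s)$. Given $b^s$ and $\partial_sb^s$, this is a linear differential equation in $t$ for the pair, with zero initial value. Hence $\tilde h=h$, which is \eqref{flow}. The integrated form of \eqref{flow} passes to rough drivers by continuity.

Finally, \eqref{structure} is an autonomous equation in $s$ for $\dot b^s\in C([0,1];\R^d)$, with a locally Lipschitz right side. Thus $T_{s+r}=T_sT_r$ for $C^1$ drivers. For $H>\frac12$ this identity extends to $\CC$ by continuity.
\end{proof}

The coefficient of $\dd B$ in $(O^s)^T\dd O^s$ is the linear map $\omega^s_t:\R^d\to\mathfrak{so}(d)$ given by
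\begin{equation}\label{omega}
\omega^s_t(v)=-\int_0^s(O^r_t)^T\,\Omega_{U^r_t}(O^r_tv,h_t)\,O^r_t\,\dd r .
\end{equation}
For $H<\frac12$ this will be the obstruction to quasi-invariance.

\section{Absorbing a rotation into a drift}\label{sec:smooth}

In this section $H>\frac12$ and $\alpha=H-\frac12$. For $x\in\CC$ put
\[
\MM(x)_t=\int_0^tr^{-\alpha}(t-r)^{-\alpha}\,\dd x_r .
\]
By \cite{NVV}, there are a constant $c=c(H)>0$ and a standard Brownian motion $W$, generating the same filtration as $B$, such that
\[
\MM(B)_t=c\int_0^tr^{-\alpha}\,\dd W_r .
\]
Each $h\in\HH$ has the form $h_t=\E[B_t\int_0^1\langle\hat h,\dd W\rangle]$ with $\hat h\in L^2([0,1];\R^d)$, and then $\MM(h)_t=c\int_0^tr^{-\alpha}\hat h_r\,\dd r$. For a matrix-valued path $O$ with $O-O_0\in\CC$, define
\begin{equation}\label{Gamma}
\Gamma(O,x)_t=\frac{\alpha}{c}\,t^\alpha\int_0^t\frac{O_t-O_r}{(t-r)^{1+\alpha}}\,r^{-\alpha}\,\dd x_r .
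\end{equation}

\begin{lemma}\label{lem:comm}
The map $\MM:\CC\to C([0,1];\R^d)$ is continuous and injective, and
\begin{equation}\label{Gbound}
\sup_t|\Gamma(O,x)_t|\le C\|O\|_\lambda\|x\|_\lambda .
\end{equation}
If $O$ and $A$ are adapted matrix-valued processes with $O-O_0,\,A-A_0\in\CC$, and $h\in\HH$, then
\begin{equation}\label{commute}
\MM\Big(\int O\,\dd B+\int A\,\dd h\Big)_t=c\int_0^tr^{-\alpha}\big(O_r\,\dd W_r+y_r\,\dd r\big),
\end{equation}
where $y=\Gamma(O,B)+A\hat h+\Gamma(A,h)$ and the integral against $W$ is an It\^o integral.
\end{lemma}

\begin{proof}
Cut $[0,t]$ into intervals of length $\delta=2^{-j}t$, $j\geq2$, lying at distance $\delta$ from one of the endpoints. Apply Young's inequality on each. In \eqref{Gamma}, including the factor $t^\alpha$, an interval near $t$ contributes at most $C\|O\|_\lambda\|x\|_\lambda\delta^{2\lambda-1-\alpha}$. An interval near $0$ contributes at most $C\|O\|_\lambda\|x\|_\lambda t^{\lambda-1}\delta^{\lambda-\alpha}$. By \eqref{lambda} we have $2\lambda>1+\alpha$, so the sum is at most $C\|O\|_\lambda\|x\|_\lambda t^{2\lambda-1-\alpha}$. This proves \eqref{Gbound}.

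The same argument gives $|\MM(x)_t|\le C\|x\|_\lambda t^{\lambda-2\alpha}$, and $\lambda>2\alpha$. Hence $\MM$ is continuous. It is injective because $\int_0^t(t-u)^{\alpha-1}\MM(x)_u\,\dd u$ is a nonzero multiple of $\int_0^tr^{-\alpha}\dd x_r$.

If $O$ and $x$ are $C^1$, then
\[
\MM\Big(\int O\,\dd x\Big)_t=O_t\MM(x)_t-\int_0^t(O_t-O_r)(t-r)^{-\alpha}r^{-\alpha}\,\dd x_r .
\]
The last integrand vanishes on the diagonal, so the integral can be differentiated in $t$. This gives
\[
\MM\Big(\int O\,\dd x\Big)_t=O_t\MM(x)_t-\int_0^t\dot O_r\MM(x)_r\,\dd r+c\int_0^tr^{-\alpha}\Gamma(O,x)_r\,\dd r .
\]
By continuity this holds for all $x\in\CC$. For $x=B$ or $x=h$, the first two terms on the right combine to $\int_0^tO\,\dd\MM(x)$. Thus \eqref{commute} holds for adapted $C^1$ processes. In general, replace $O_t$ by $\varepsilon^{-1}\int_{t-\varepsilon}^tO_{r\vee0}\,\dd r$, and likewise for $A$. These processes are adapted and converge in H\"older norm. The It\^o integrals converge in probability, and the other terms converge pathwise.
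\end{proof}

\begin{proposition}\label{prop:ac}
In the setting of Lemma \ref{lem:comm}, suppose that $O$ takes values in $O(d)$. Then the law of $\widetilde B=\int O\,\dd B+\int A\,\dd h$ is absolutely continuous with respect to the law of $B$.
\end{proposition}

\begin{proof}
The process $\int O\,\dd W$ is a Brownian motion, and $y$ is progressive with $\int_0^1|y|^2\dd r<\infty$ almost surely. Switch off $y$ when $\int_0^t|y|^2\dd r$ reaches $N$. By Girsanov's theorem, the right side of \eqref{commute} then has a law equivalent to that of $\MM(B)$. The modification has no effect outside an event whose probability tends to zero as $N\to\infty$. Hence the law of $\MM(\widetilde B)$ is absolutely continuous with respect to that of $\MM(B)$. A continuous injection between Polish spaces is a Borel isomorphism onto its image, so the same holds for $\widetilde B$ and $B$.
\end{proof}

\begin{proposition}\label{prop:ibp}
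Let $h\in\HH$ and $q_t=\int_0^t\Omega_{U_r}(\dd B_r,h_r)$. For every cylinder function $F$,
\begin{equation}\label{ibp}
\E[\DD_hF]=\E[F(X)Z^h],\qquad Z^h=\int_0^1\big\langle\hat h_t-\Gamma(q,B)_t,\dd W_t\big\rangle,
\end{equation}
and $Z^h$ has moments of all orders.
\end{proposition}

\begin{proof}
The Young estimates bound $\|q\|_\lambda$ by a polynomial in $\|B\|_\lambda$. Together with \eqref{Gbound}, this gives the moments of $Z^h$. Write $F(X)=\Psi(B)$, where $\Psi$ is bounded and $C^1$ on $\CC$. By \eqref{structure} at $s=0$ and continuity,
\[
\DD_hF=\Psi'(B)\Big[h-\int q\,\dd B\Big].
\]

Let $\tau$ be the first time $t$ at which the H\"older seminorms of $B$ and $q$ on $[0,t]$ add up to $N$, or $1$ if there is no such time. Put $q^N=q_{\cdot\wedge\tau}$ and, for $|\varepsilon|\leq1$,
\[
B^\varepsilon=\int e^{-\varepsilon q^N}\dd B+\varepsilon h,\qquad y^\varepsilon=\Gamma(e^{-\varepsilon q^N},B)+\varepsilon\hat h .
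\]
In the definition of $y^\varepsilon$ we may replace $B$ by $B_{\cdot\wedge\tau}$, because the integrand in \eqref{Gamma} vanishes for $r\ge\tau$. By \eqref{Gbound}, $\|y^\varepsilon\|_{L^2[0,1]}\le C_N|\varepsilon|$, and $y^\varepsilon/\varepsilon\to\hat h-\Gamma(q^N,B)$ uniformly. Lemma \ref{lem:comm} and Girsanov's theorem give
\[
\E\Big[\Psi(B^\varepsilon)\exp\Big(-\int_0^1\langle y^\varepsilon,e^{-\varepsilon q^N}\dd W\rangle-\frac12\int_0^1|y^\varepsilon|^2\dd t\Big)\Big]=\E[\Psi(B)].
\]
We have $\|B^\varepsilon-B\|_\lambda\le C_N|\varepsilon|(1+\|B\|_\lambda)$ and $\|\Psi'(x)\|\le C\exp(C\|x\|_\lambda^{1/\lambda})$, with $1/\lambda<2$. By Fernique's theorem we may therefore differentiate at $\varepsilon=0$. The result is
\[
\E\Big[\Psi'(B)\Big[h-\int q^N\dd B\Big]\Big]=\E\Big[\Psi(B)\int_0^1\langle\hat h-\Gamma(q^N,B),\dd W\rangle\Big].
\]
Since $\|q^N\|_\lambda\le\|q\|_\lambda$, and $q^N=q$ for large $N$, dominated convergence gives \eqref{ibp}.
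\end{proof}

\section{Detecting a rotation with third-order sums}\label{sec:rough}

In this section $\frac14<H<\frac12$. Let $m\ge2$ be an integer, to be fixed in Lemma \ref{lem:cumulant}. Sums over $k$ run over $0\le k\le n-2m-1$. For $a=1,2,3$ put $k_a=k+(a-1)m$ and
\[
\beta_k^a=n^HB_{t_{k_a},t_{k_a+1}},\qquad
\eta_k^a=n^{2H}\big(\BB_{t_k,t_{k_a+1}}-\BB_{t_k,t_{k_a}}\big).
\]
The law of $(\beta_k,\eta_k)$ depends on neither $k$ nor $n$, and it has all moments. Define a polynomial $P:(\R^d)^3\to(\R^d)^{\otimes3}$ by
\[
P(x)^{ijl}=x_1^ix_2^jx_3^l-\rho(m)\big(\delta_{ij}x_3^l+\delta_{jl}x_1^i\big)-\rho(2m)\delta_{il}x_2^j .
\]
It is $O(d)$-equivariant, and $P(\beta_k)^{ijl}={:}B(g^i_{k_1})B(g^j_{k_2})B(g^l_{k_3}){:}$.

For a linear map $\omega:\R^d\to\mathfrak{so}(d)$, write $\omega_{p,ij}=\langle\omega(e_p)e_j,e_i\rangle$. For a two-tensor $\eta$, write $\omega\eta=\sum_{p,j}\eta^{pj}\omega(e_p)e_j$. We apply this to $\eta_k=(\eta_k^1,\eta_k^2,\eta_k^3)$ entry by entry.

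\subsection{The third cumulant}

The first-order effect of a rotation on the mean of $P$ is
\[
\Theta(\omega)=\E\big[P'(\beta_0)[\omega\eta_0]\big].
\]

\begin{lemma}\label{lem:cumulant}
If $m$ is large enough, the linear map $\Theta$ is injective.
\end{lemma}

\begin{proof}
By scaling we may use the intervals $I_a=[(a-1)m,(a-1)m+1]$ and a fractional Brownian motion on $[0,\infty)$. Let $B_I$ be the increment over $I$, let $R(I,r)=\E[B^1_IB^1_r]$, and put $\varphi=H\mathsf p'$. For three distinct intervals $I,J,L$ among the $I_a$, formula \eqref{duality} gives
\[
\E\Big[\Big(\int_IB^p\circ\dd B^{p'}\Big){:}B^j_JB^l_L{:}\Big]=\delta_{pj}\delta_{p'l}\,N(I;J,L)+\delta_{pl}\delta_{p'j}\,N(I;L,J),
\]
where $N(I;J,L)=\int_I\int_LR(J,r)\varphi(r-r')\,\dd r'\dd r$. These integrals converge absolutely, because the intervals are separated.

The derivative of $P$ in one of its three arguments is the Wick product of the other two. Adding the three contributions and using $\omega_{p,ij}=-\omega_{p,ji}$, we obtain
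\begin{equation}\label{Theta}
\Theta(\omega)^{ijl}=Q_1\,\omega_{i,jl}+Q_2\,\omega_{j,il}+Q_3\,\omega_{l,ij}.
\end{equation}
Here $Q_1=Q(I_1;I_2,I_3)$, $Q_2=Q(I_2;I_1,I_3)$ and $Q_3=Q(I_3;I_1,I_2)$, where by \eqref{dR}
\begin{align*}
Q(I;J,L)&=N(J;I,L)-N(L;I,J)\\
&=H^2\int_I\int_J\int_L\big(\mathsf p(r-u)-\mathsf p(r'-u)\big)\mathsf p'(r-r')\,\dd r'\dd r\,\dd u .
\end{align*}
Put $\varkappa=2H-1\in(-1,0)$. By homogeneity, as $m\to\infty$,
\[
m^{1-2\varkappa}(Q_1,Q_2,Q_3)\longrightarrow H^2\varkappa\,\big(1-2^\varkappa,\,-2^\varkappa,\,1-2^\varkappa\big).
\]
Since $1-2^{\varkappa+1}\neq0$ and $2-2^\varkappa\neq0$, both $Q_1+Q_2$ and $Q_1-Q_2+Q_3$ are nonzero for large $m$.

Suppose that $\Theta(\omega)=0$. Symmetrizing \eqref{Theta} in $i,j$ gives $(Q_1+Q_2)(\omega_{i,jl}+\omega_{j,il})=0$, so $\omega$ is totally antisymmetric. Then \eqref{Theta} reads $(Q_1-Q_2+Q_3)\omega_{i,jl}=0$, and $\omega=0$.
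\end{proof}

We fix such an $m$ from now on.

\subsection{Estimates for weighted sums}

The next lemma is a quantitative form of the argument in \cite[Lemma 5.10 and Proposition 5.11]{CL}. We let $P_k$ denote any fixed component of $P(\beta_k)$.

\begin{lemma}\label{lem:weighted}
Let $\mathcal I$ be a set of at most $N$ indices, and let $w_k\in\mathbb D^\infty$ for $k\in\mathcal I$. Suppose that
\[
\|D_{g_1}\cdots D_{g_j}w_k\|_{L^2}\le\Lambda N^{-jH},\qquad0\le j\le6,
\]
whenever $g_1,\dots,g_j$ are among the vectors $g^i_l$. Then
\[
\Big\|\sum_{k\in\mathcal I}w_kP_k\Big\|_{L^2}\le C\Lambda\sqrt N .
\]
In particular, $\|\sum_k\phi_k(U_{t_k})P_k\|_{L^2}\le C\sqrt n$ for deterministic functions $\phi_k$ that are uniformly bounded in $C^6(O(M))$.
\end{lemma}

\begin{proof}
Expand $P_kP_{k'}$ by the product formula for Wick products. Each term contains $r\in\{0,1,2,3\}$ inner products between a vector of $P_k$ and a vector of $P_{k'}$, multiplied by a Wick product of order $6-2r$. By \eqref{duality} and the Leibniz rule, the expectation of this Wick product against $w_kw_{k'}$ is at most $C\Lambda^2N^{-(6-2r)H}$ in absolute value.

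If $r\ge1$, one inner product is bounded by $\sum_{|j|\le2}|\rho(k-k'+jm)|$ and the others by $1$. By \eqref{small}, these terms sum over $k,k'$ to at most $C\Lambda^2N$. The terms with $r=0$ sum to at most $C\Lambda^2N^{2-6H}\le C\Lambda^2N$.

For the last assertion take $N=n$. The hypothesis then follows from Theorem \ref{thm:CL}, the bound \eqref{small} and the chain rule.
\end{proof}

The system \eqref{system} is infinite-dimensional, so Theorem \ref{thm:CL} does not apply to it as stated. We therefore extend the estimate to controlled weights. A real process $w$ is called \emph{controlled} if there are a process $w'$ and an almost surely finite $K$ such that $|w|,|w'|\le K$ and
\[
|w_{t,t'}-w'_tB_{t,t'}|\le K|t'-t|^{2\lambda},\qquad|w'_{t,t'}|\le K|t'-t|^\lambda .
\]

\begin{lemma}\label{lem:controlled}
If $w$ is controlled, then $n^{-1/2}\sum_kw_{t_k}P_k$ is bounded in probability.
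\end{lemma}

\begin{proof}
For a dyadic interval $I=[t,t')$ of length $2^{-j}\ge1/n$, put
\[
Z_I=\sum_{t_k\in I}P_k,\qquad Z_I'=\sum_{t_k\in I}B_{t,t_k}P_k,\qquad\Xi_I=w_tZ_I+w_t'Z_I' .
\]
Apply Lemma \ref{lem:weighted} with $N=n2^{-j}$. For $Z'_I$ we may take $\Lambda=C2^{-jH}$, since \eqref{small} bounds the first derivatives of $B_{t,t_k}$ by $Cn^{-H}=C2^{-jH}N^{-H}$. Hence
\[
\|Z_I\|_{L^2}\le C\sqrt n\,2^{-j/2},\qquad\|Z'_I\|_{L^2}\le C\sqrt n\,2^{-j/2-jH}.
\]
If $I^-=[t,r)$ and $I^+=[r,t')$ are the two halves of $I$, then
\[
\Xi_{I^-}+\Xi_{I^+}-\Xi_I=(w_{t,r}-w'_tB_{t,r})Z_{I^+}+w'_{t,r}Z'_{I^+}.
\]
The sum of $\Xi_I$ over the intervals of length $1/n$ is $\sum_kw_{t_k}P_k$. Telescoping over the dyadic levels bounds its absolute value by $K\Sigma_n$, where
\[
\E[\Sigma_n]\le C\sqrt n\sum_{j\ge0}2^{j(1/2-2\lambda)}.
\]
The series converges because $\lambda>\frac14$.
\end{proof}

\begin{lemma}\label{lem:lln}
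Let $G$ be a polynomial and let $w$ be a continuous process. Then, in probability,
\[
\frac1n\sum_kw_{t_k}G(\beta_k,\eta_k)\longrightarrow\E[G(\beta_0,\eta_0)]\int_0^1w_t\,\dd t .
\]
\end{lemma}

\begin{proof}
By scaling, $(G(\beta_k,\eta_k))_k$ has the law of an initial segment of a fixed stationary sequence. This sequence is a factor of the increment process of fractional Brownian motion, and so is ergodic. The ergodic theorem gives the claim when $w$ is a step process on a fixed partition. In general, approximate $w$ uniformly by such processes, and use that $n^{-1}\sum_k|G(\beta_k,\eta_k)|$ is bounded in $L^1$.
\end{proof}

\subsection{Cubic statistics on path space}

A \emph{test tensor} is a smooth map $\psi:[0,1]\times O(M)\to(\R^d)^{\otimes3}$ such that $\psi(t,uO)=(O^T)^{\otimes3}\psi(t,u)$ for $O\in O(d)$. Given a path $\gamma$ in $M$, choose frames $u_k$ at the points $\gamma_{t_k}$ and set
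\begin{equation}\label{stat}
S_n^\psi(\gamma)=n^{H-1}\sum_k\big\langle\psi(t_k,u_k),P(\xi_k)\big\rangle,\qquad
\xi^a_k=n^H\big(f(u_k,u_{k_a+1})-f(u_k,u_{k_a})\big).
\end{equation}
By equivariance this does not depend on the frames. Thus $S_n^\psi$ is a cylinder function.

Fix a countable family $\mathscr T$ of test tensors which is dense in the uniform norm. If $\uu_t\in O(M)$ and $\Upsilon_t\in(\R^d)^{\otimes3}$ are continuous paths, then localization in $t$ gives
\begin{equation}\label{separate}
\int_0^1\langle\psi(t,\uu_t),\Upsilon_t\rangle\,\dd t=0\ \text{ for all }\psi\in\mathscr T\quad\Longrightarrow\quad\Upsilon\equiv0 .
\end{equation}

\begin{proposition}\label{prop:stat}
Let $\uu$ be an $O(M)$-valued process such that $\phi(t,\uu_t)$ is controlled for every smooth $\phi$. Suppose that there are a continuous process $\omega$ of linear maps $\R^d\to\mathfrak{so}(d)$, a number $\theta>2H$ and an almost surely finite $K$ such that
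\begin{equation}\label{expansion}
\big|f(\uu_t,\uu_{t'})-B_{t,t'}-\omega_t\BB_{t,t'}\big|\le K|t'-t|^\theta,\qquad t\le t' .
\end{equation}
Then, in probability,
\begin{equation}\label{limit}
S_n^\psi(\pi\uu)\longrightarrow\int_0^1\big\langle\psi(t,\uu_t),\Theta(\omega_t)\big\rangle\,\dd t .
\end{equation}
The hypotheses hold for $\uu=U^sO^s$ and $\omega=\omega^s$. In that case $\pi\uu=X^s$.
\end{proposition}

\begin{proof}
Use the frames $\uu_{t_k}$ in \eqref{stat}. By \eqref{expansion},
\[
\xi_k=\beta_k+n^{-H}\omega_{t_k}\eta_k+O(Kn^{H-\theta}).
\]
Since $P$ is cubic, with $\psi_k=\psi(t_k,\uu_{t_k})$ we get
\[
S_n^\psi(\pi\uu)=n^{H-1}\sum_k\langle\psi_k,P(\beta_k)\rangle+\frac1n\sum_k\big\langle\psi_k,P'(\beta_k)[\omega_{t_k}\eta_k]\big\rangle+\mathcal E_n,
\]
where
\[
|\mathcal E_n|\le C\big(1+K+\sup_t|\omega_t|\big)^3\big(n^{2H-\theta}+n^{-H}\big)\,\frac1n\sum_k\big(1+|\beta_k|+|\eta_k|\big)^3 .
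\]
Thus $\mathcal E_n\to0$ in probability. The first sum is of order $n^{H-1/2}$ by Lemma \ref{lem:controlled}, and so tends to zero. The second converges to the right side of \eqref{limit} by Lemma \ref{lem:lln}.

For the last assertion, apply \eqref{taylor} to the system \eqref{system}. The terms containing an increment of $h$ are $O(|t'-t|)$. It follows that smooth functions of $(t,U^s_tO^s_t)$ are controlled. The vector field attached to $B^i$ moves $U^s$ along $L_{O^se_i}$, and moves $O^s$ along $O^s\omega^s(e_i)$. By \eqref{f1}, the first- and second-order coefficients of $f(U^s_t,\cdot)$ are therefore $O^s_te_i$ and $O^s_t\omega^s_t(e_i)e_j$. Multiplying by $(O_t^s)^T$ gives \eqref{expansion} with $\theta=\min(3\lambda,1)$. This exceeds $2H$ by \eqref{lambda}.
\end{proof}

Under $\mu$ the statistics vanish in the limit. We now show that their gradients do not.

\begin{proposition}\label{prop:grad}
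For every test tensor $\psi$, we have $S_n^\psi\to0$ in $L^2(\mu)$. Moreover, $\DD S_n^\psi$ converges in $L^2(\PP;\HH)$ to the random element $G^\psi$ given by
\begin{equation}\label{Gpsi}
\langle G^\psi,h\rangle_\HH=-\int_0^1\big\langle\psi(t,U_t),\Theta\big(\Omega_{U_t}(\cdot,h_t)\big)\big\rangle\,\dd t,\qquad h\in\HH .
\end{equation}
\end{proposition}

\begin{proof}
Use the frames $U_{t_k}$, and put $\psi_k=\psi(t_k,U_{t_k})$ and $K=\|\mathbf B\|^3$. By \eqref{taylor} and \eqref{f1},
\begin{equation}\label{xi}
\xi_k=\beta_k+O(Kn^{H-3\lambda}).
\end{equation}
Lemma \ref{lem:weighted} then gives $\|S_n^\psi\|_{L^2(\mu)}\le C(n^{H-1/2}+n^{2H-3\lambda})$, which tends to zero.

The operator $\DD_h$ acts by applying $L_{h_t}$ to each frame $U_t$ in \eqref{stat}. On $f(U_t,U_{t'})$ it produces $\widehat L_{h_t}f+L_{h_{t,t'}}f$. We can therefore write
\begin{equation}\label{split}
\DD_hS_n^\psi=\sum_k\langle a_k,h_{t_k}\rangle+\sum_{l=0}^{n-1}\langle\tilde a_l,h_{t_l,t_{l+1}}\rangle,
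\end{equation}
where
\begin{align*}
\langle a_k,v\rangle&=n^{H-1}\big\langle L_v\psi(t_k,U_{t_k}),P(\xi_k)\big\rangle+n^{H-1}\big\langle\psi_k,P'(\xi_k)[\zeta_k(v)]\big\rangle,\\
\zeta^a_k(v)&=n^H\big(\widehat L_vf(U_{t_k},U_{t_{k_a+1}})-\widehat L_vf(U_{t_k},U_{t_{k_a}})\big).
\end{align*}

Each $\tilde a_l$ is a sum of a bounded number of terms of size $Cn^{2H-1}(1+|\xi_k|)^2$. By \eqref{small}, the element of $\HH$ representing the second sum in \eqref{split} has mean square norm at most
\[
Cn^{-2H}\sum_l\E|\tilde a_l|^2\le Cn^{2H-1},
\]
which tends to zero.

We turn to the first sum. By \eqref{taylor} and \eqref{f2},
\[
\zeta_k(v)=-n^{-H}\Omega_{U_{t_k}}(\cdot,v)\eta_k+O\big(Kn^{H-3\lambda}|v|\big).
\]
Together with \eqref{xi}, this gives
\[
\langle a_k,v\rangle=n^{H-1}\big\langle L_v\psi(t_k,U_{t_k}),P(\beta_k)\big\rangle-\frac1n\big\langle\psi_k,P'(\beta_k)[\Omega_{U_{t_k}}(\cdot,v)\eta_k]\big\rangle
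\]
up to an error of $L^2$ norm at most $Cn^{2H-3\lambda-1}|v|$.

Let $h$ be any deterministic continuous path. Put $v=h_{t_k}$ and sum over $k$. By Lemma \ref{lem:weighted}, the first term contributes at most $Cn^{H-1/2}\|h\|_\infty$ in $L^2$. The second contributes at most $C\|h\|_\infty$ in $L^4$, and by Lemma \ref{lem:lln} it converges in probability to the right side of \eqref{Gpsi}. Write that right side as $\int_0^1\langle a(t),h_t\rangle\dd t$, and consider the random vector measure $\nu_n=\sum_ka_k\delta_{t_k}-a(t)\dd t$. We have shown that
\begin{equation}\label{nu}
\Big\|\int\langle h,\dd\nu_n\rangle\Big\|_{L^2}\le C\|h\|_\infty,\qquad
\Big\|\int\langle h,\dd\nu_n\rangle\Big\|_{L^2}\longrightarrow0 .
\end{equation}

Finally, the spectral representation of $R$ gives, for a constant $c_H>0$,
\[
\E\Big\|\int R(t,\cdot)\,\nu_n(\dd t)\Big\|_\HH^2=c_H\int_\R\E\Big|\int(e^{\mathrm itz}-1)\,\nu_n(\dd t)\Big|^2\frac{\dd z}{|z|^{1+2H}} .
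\]
By \eqref{nu}, the expectation on the right tends to zero for each $z$ and is at most $C\min(1,z^2)$. Dominated convergence completes the proof.
\end{proof}

\section{The Cameron--Martin theorem}\label{sec:main}

Let $\mu^s$ denote the law of the process $X^s$ of Proposition \ref{prop:flow}, so that $\mu^0=\mu$.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected Riemannian manifold, and let $h$ satisfy Condition \ref{cond:h}.
\begin{enumerate}[(i)]
\item If $H>\frac12$, then $\mu^s$ is equivalent to $\mu$ for every $s\in\R$. The integration by parts formula \eqref{ibp} holds, and $\DD_h$ and $\DD$ are closable.
\item If $\frac14<H<\frac12$, the following are equivalent:
\begin{enumerate}[(a)]
\item $h_t\in E_0$ for every $t$;
\item $\mu^s$ is equivalent to $\mu$ for every $s\in\R$;
\item $\mu^s\ll\mu$ along some sequence of nonzero $s$ tending to $0$;
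\item $\DD_h$ is closable.
\end{enumerate}
\item If $\frac14<H<\frac12$, then $\DD$ is closable if and only if $M$ is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mathbb Q$ be the law of $B$ on $\CC$. Proposition \ref{prop:ac}, applied with $O=O^s$ and $A=O^sA^s$, gives $(T_s)_*\mathbb Q\ll\mathbb Q$ for every $s$. Since $T_{-s}$ is the inverse of $T_s$, the two measures are equivalent. The path $X^s$ is the development of $T_sB$, so $\mu^s$ is equivalent to $\mu$.

Applying \eqref{ibp} to a product of cylinder functions gives
\[
\E[G\,\DD_hF]=\E\big[F\,(GZ^h-\DD_hG)\big].
\]
The path $X$ determines $U$ and $B$ by Young integration, so the variables $G(X)$ are dense in $L^2(\PP)$. Thus $\DD_h$ has a densely defined adjoint, and it is closable. As this holds for every $h\in\HH$, the operator $\DD$ is closable as well.

(ii) Assume (a). The frames $U^s_t$ lie in the closure of $\mathcal O$, where $\Omega(\cdot,h_t)$ vanishes. Hence $O^s=I$ and $b^s=B+sh$. The classical Cameron--Martin theorem gives (b), and hence (c). Also $\DD_hF=D_h(F(X))$, which gives (d).

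Now assume that (a) fails. There are $t>0$ and $u\in\mathcal O$ with $\Omega_u(\cdot,h_t)\ne0$. By the support theorem, $U_t$ lies in any given neighbourhood of $u$ with positive probability. Therefore the event
\[
\mathcal B=\{\Omega_{U_t}(\cdot,h_t)\neq0\ \text{ for some }t\}
\]
has positive probability.

Fix $s$. By Proposition \ref{prop:stat} and a diagonal argument, there is a subsequence along which \eqref{limit} holds almost surely for every $\psi\in\mathscr T$, both for $X$ and for $X^s$. Let $\mathcal A$ be the Borel set of paths $\gamma$ such that $S_n^\psi(\gamma)\to0$ along this subsequence for all $\psi\in\mathscr T$. Since $\omega^0=0$, Lemma \ref{lem:cumulant} and \eqref{separate} give
\begin{equation}\label{mass}
\mu(\mathcal A)=1,\qquad\mu^s(\mathcal A)=\PP(\omega^s\equiv0).
\end{equation}
By \eqref{omega}, $\omega^s_t/s\to-\Omega_{U_t}(\cdot,h_t)$ as $s\to0$. Fatou's lemma then yields
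\[
\liminf_{s\to0}\PP(\omega^s\not\equiv0)\ge\PP(\mathcal B)>0 .
\]
So $\mu^s$ is not absolutely continuous with respect to $\mu$ for any sufficiently small $s\ne0$. Hence (b) and (c) fail.

By Lemma \ref{lem:cumulant} and \eqref{separate} again, there is $\psi\in\mathscr T$ such that $\langle G^\psi,h\rangle_\HH\ne0$ with positive probability. By Proposition \ref{prop:grad}, $S_n^\psi\to0$ and $\DD_hS_n^\psi\to\langle G^\psi,h\rangle_\HH$ in $L^2$. Hence (d) fails.

(iii) If $M$ is flat, then $\DD_h$ is closable for every Lipschitz $h$, by (ii). These paths are dense in $\HH$, so $\DD$ is closable. If $M$ is not flat, take $h_t=tv$ with $v\notin E_0$. The preceding paragraph gives $\psi$ with $G^\psi\ne0$, and Proposition \ref{prop:grad} shows that $\DD$ is not closable.
\end{proof}

In \eqref{ibp}, the term $-\Gamma(q,B)$ takes the place of the Ricci term in \eqref{driver}. It involves the full curvature tensor along the past of the path. Part (iii) shows that for $H<\frac12$ the construction of the Ornstein--Uhlenbeck process in \cite{DR} has no counterpart on a curved manifold, since the form on which it rests is not closable.

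\subsection{Applications}

When there is curvature in every direction, quasi-invariance fails in the strongest sense.

\begin{corollary}
Let $\frac14<H<\frac12$. Suppose that $\Omega_u(\cdot,v)\ne0$ for all $u\in O(M)$ and all $v\ne0$; this holds, for instance, if the Ricci tensor is everywhere nondegenerate. Then $\mu^s$ and $\mu$ are mutually singular for every $s\ne0$ and every nonzero Lipschitz $h\in\HH$.
\end{corollary}

\begin{proof}
Let $\tau=\inf\{t:h_t\ne0\}$. Then $O^r_\tau=I$ and $U^r_\tau=U_\tau$ for all $r$. Choose $r_j\downarrow\tau$ such that $h_{r_j}\ne0$ and $h_{r_j}/|h_{r_j}|$ converges to a unit vector $v$. By \eqref{omega} and continuity,
\[
\omega^s_{r_j}/|h_{r_j}|\longrightarrow-s\,\Omega_{U_\tau}(\cdot,v)\ne0 .
\]
Thus $\PP(\omega^s\equiv0)=0$, and \eqref{mass} gives the claim.
\end{proof}

Any connection $\nabla$ compatible with the metric has its own horizontal vector fields. Using them in \eqref{dev} defines a law $\mu^\nabla$ on paths starting at $o$. For $H=\frac12$, a change of connection only changes the drift of the diffusion.

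\begin{corollary}
Let $\nabla$ and $\nabla'$ be smooth metric connections on $M$.
\begin{enumerate}[(i)]
\item If $H>\frac12$, then $\mu^\nabla$ and $\mu^{\nabla'}$ are equivalent.
\item If $\frac14<H<\frac12$, then $\mu^\nabla\ll\mu^{\nabla'}$ only if $\nabla=\nabla'$. If the connections differ at $o$, the two laws are mutually singular.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $\uu$ be the frame process for $\nabla$, and let $\uu'$ be the $\nabla'$-horizontal lift of $\pi\uu$ starting at $u_0$. Then $\pi\uu$ is the $\nabla'$-development of $\int(\uu')^{-1}\uu\,\dd B$, and $(\uu')^{-1}\uu$ is adapted and orthogonal. Proposition \ref{prop:ac} gives $\mu^\nabla\ll\mu^{\nabla'}$. The converse follows by symmetry.

(ii) The horizontal fields of $\nabla$ have the form $L_v+\omega^\nabla_u(v)^*$, where $\omega^\nabla$ is smooth and equivariant and determines $\nabla$. By \eqref{taylor} and \eqref{f1}, the frame process $\uu$ satisfies the hypotheses of Proposition \ref{prop:stat} with $\omega_t=\omega^\nabla_{\uu_t}$. By equivariance, the limit in \eqref{limit} is a function $S^{\psi,\nabla}$ of the path $\pi\uu$ alone.

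Choose a subsequence along which the convergence is almost sure under both laws, for all $\psi\in\mathscr T$. The set of paths on which $S_n^\psi\to S^{\psi,\nabla'}$ for all $\psi\in\mathscr T$ has full $\mu^{\nabla'}$-measure. By Lemma \ref{lem:cumulant} and \eqref{separate}, its $\mu^\nabla$-measure is the probability that the two connections agree at every point of $\pi\uu$. This probability is zero if they differ at $o$. If they differ anywhere, it is less than one by the support theorem.
\end{proof}

For example, let $M$ be a compact connected non-abelian Lie group with a bi-invariant metric, and let $B$ take values in its Lie algebra. The equations $\dd Y=Y\circ\dd B$ and $\dd Y=(\circ\,\dd B)\,Y$, started at the identity, correspond to two metric connections that differ by the Lie bracket. For $H=\frac12$ both describe Brownian motion on the group. Their laws are equivalent for $H>\frac12$, and mutually singular for $\frac14<H<\frac12$.

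\end{document}
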